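\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{conj}{Conjecture}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\numberwithin{equation}{section}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\divi}{div}

\def\A{\mathbb{A}}
\def\G{\mathbb{G}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\Qbar{\bar{\Q}}
\def\m{\mathrm{m}}
\def\p{\mathfrak{p}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\providecommand{\norm}[1]{\lVert#1\rVert}
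\def\transp#1{{}^{\mathrm t}\!{#1}}

\begin{document}

\title[Arithmetic Degrees over Affine Surfaces]
{On the Arithmetic Degrees of Monomial Maps over Affine Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the description of the arithmetic degrees of monomial maps on toric varieties to monomial maps whose coefficients are driven by an endomorphism of a smooth affine surface. The main step is a proof of the Kawaguchi--Silverman conjecture for dominant endomorphisms of smooth affine surfaces, the affine plane included. One case is excluded, namely when the dynamical degree $\delta$ is an integer prime to the topological degree $e$ and $\delta<e<\delta^2$. We deduce that case from Vojta's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a dominant rational selfmap of a quasiprojective variety $V$ over $\Qbar$, and let $H$ be an ample divisor on a projective closure of $V$. The {\em dynamical degree} of $\varphi$ is
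\[
\delta(\varphi):=\lim_{k\to\infty}\bigl((\varphi^k)^*H\cdot H^{\dim V-1}\bigr)^{1/k}.
\]
Fix a Weil height $h\ge 1$ attached to $H$. If the forward orbit of $P\in V(\Qbar)$ is defined, the {\em arithmetic degree} of $P$ is
\[
\alpha_\varphi(P):=\lim_{k\to\infty}h(\varphi^k(P))^{1/k},
\]
whenever this limit exists. Kawaguchi and Silverman \cite{KS,Sil} proposed the following.

\begin{conj}\label{conj:KS}
Let $P$ be a point whose forward orbit is defined.
\begin{enumerate}
\item $\alpha_\varphi(P)$ exists.
\item It is an algebraic integer.
\item It takes finitely many values as $P$ varies.
\item It equals $\delta(\varphi)$ when the orbit of $P$ is Zariski dense.
\end{enumerate}
\end{conj}

Parts (2) and (3) fail for some rational maps \cite{MW,LS}, while (1) and (4) are open. See \cite{Mat3} for a survey.

An $n\times n$ integer matrix $A=(a_{ij})$ with $\det A\neq0$ defines a monomial map $\varphi_A(t)=(\prod_j t_j^{a_{ij}})_i$ of the torus $\T=\G_\m^n$. Let $f_1,\dots,f_s\in\Z[x]$ be the distinct monic irreducible factors of the characteristic polynomial of $A$. Write $\rho(f_i)$ for the largest modulus of a root of $f_i$, and put $\rho(A)=\max\{1,\rho(f_1),\dots,\rho(f_s)\}$. Silverman \cite{Sil} proved the conjecture for $\varphi_A$ on $\T$, and found that the arithmetic degrees are $1,\rho(f_1),\dots,\rho(f_s)$. Lin \cite[Theorem A]{Lin} showed that on a projective toric variety the arithmetic degrees still exist and take no further values. Part (4) has since been proved for surjective endomorphisms of semiabelian varieties \cite{MS} and of projective toric varieties \cite{Mat2}. In this paper we let the monomial map have coefficients which move under a second dynamical system.

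\begin{defn*}
Let $g$ be a dominant endomorphism of a quasiprojective variety $Y$, and let $X$ be a quasiprojective toric variety with torus $\T$. A {\em monomial map over $g$} with matrix $A$ is a dominant morphism
\[
\varphi:Y\times X\to Y\times X,\qquad \varphi(y,t)=(g(y),\psi(y,t)),
\]
such that $\psi(y,t't)=\varphi_A(t')\psi(y,t)$ for all $t'\in\T$.

Suppose that $Y$ is a surface, and let $e$ be the topological degree of $g$. We call $g$ {\em exceptional} if $\delta(g)$ is an integer prime to $e$ and $\delta(g)<e<\delta(g)^2$. No map is called exceptional when $\dim Y\le1$.
\end{defn*}

For example, take $X=\A^n$ and a matrix $A$ with nonnegative entries, and multiply each coordinate of $\varphi_A$ by a nonzero regular function on $Y$.

\begin{thmA}
Let $Y$ be a smooth affine variety of dimension at most two, and let $g:Y\to Y$ be a dominant endomorphism which is not exceptional. Let $\varphi$ be a monomial map over $g$ with matrix $A$. Then for every $P=(y,t)\in (Y\times X)(\Qbar)$ the numbers $\alpha_g(y)$ and $\alpha_\varphi(P)$ exist and are algebraic integers, and
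\[
\alpha_\varphi(P)=\max\{\alpha_g(y),\beta\}\quad\text{for some }\beta\in\{1,\rho(f_1),\dots,\rho(f_s)\}.
\]
If the orbit of $P$ is Zariski dense, then $\alpha_\varphi(P)=\delta(\varphi)=\max\{\delta(g),\rho(A)\}$.
\end{thmA}

The points of a projective toric variety with well-defined $\varphi_A$-orbit form a toric variety on which $\varphi_A$ is a morphism \cite[\S2.7]{Lin}. Hence Lin's extension of Silverman's theorem is the case where $Y$ is a point. Most of our work goes into the opposite case, where $X$ is a point.

\begin{thmB}
Let $g$ be a dominant endomorphism of a smooth affine surface $Y$ over $\Qbar$. If $g$ is not exceptional, then $\alpha_g(y)=\delta(g)$ for every $y\in Y(\Qbar)$ with Zariski dense orbit.
\end{thmB}

Let us compare this with what is known for surfaces. Write $\delta=\delta(g)$, so that $e\le\delta^2$. Endomorphisms of projective surfaces are treated in \cite{MSS,MZ}. Following work of Jonsson--Wulcan \cite{JW} and Matsuzawa--Wang \cite{MW}, Xie \cite[Theorem 1.14]{Xie2} proved part (4) for all rational surface maps with $e<\delta$ or $e=\delta^2$. Jia, Shibata, Xie and Zhang \cite[Theorems 1.10 and 1.11]{JSXZ} proved it for finite endomorphisms of degree at least two of a smooth affine surface in two cases: when the log Kodaira dimension is nonnegative, and when the \'etale fundamental group is infinite and the surface is not $\A^1\times\G_\m$. These results leave open the range $\delta\le e<\delta^2$ on $\A^2$ and on $\A^1\times\G_\m$.

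In that range Theorem B applies whenever $\delta$ is irrational or shares a factor with $e$, in particular when $e=\delta$. It also applies whenever $g$ preserves a fibration, because $\delta$ then divides $e$ by the product formula \cite{DN}. Thus it covers all polynomial skew products of $\A^2$. It also covers all dominant endomorphisms of $\A^1\times\G_\m$, the case left open in \cite[Remark 1.12]{JSXZ}.

We have not been able to treat the exceptional maps unconditionally. An example is $(x_1,x_2)\mapsto(x_2,x_2^2-x_1^3)$, with $\delta=2$ and $e=3$. Here one would have to rule out integer sequences with $u_{k+1}=u_k^2-u_{k-1}^3$ for which $\log|u_k|$ grows like $(3/2)^k$. What we can prove is the following.

\begin{thmC}
If Vojta's conjecture holds for smooth projective surfaces with simple normal crossing boundary, then Theorems A and B also hold for exceptional $g$.
\end{thmC}

We make no claim about part (3) of the conjecture when $Y$ is a surface.

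The main tool is the eigenclass $\theta$ of Boucksom, Favre and Jonsson \cite{BFJ}. If a dense orbit grows too slowly, then $\theta$ is a limit of normalized heights along it. Since the orbit consists of integral points, the subspace theorem then shows that $\theta$ is given at infinity by finitely many valuations. This forces $g$ to be exceptional, or to preserve a fibration that detects $\delta$, or to be finite \'etale on an affine open subset.

Several ingredients come from earlier work. Valuations at infinity were introduced into this subject by Favre and Jonsson \cite{FJ2}, and extended to affine surfaces by Abboud \cite{Abb}. The support of $\theta$ on $\A^2$ was studied by Xie \cite{Xie1}. Ultralimits of heights are the basic objects of \cite{BDHS}. Our use of the subspace theorem follows Corvaja and Zannier \cite{CZ}; compare also \cite{MR}.

Section~\ref{sec:background} collects background. In Section~\ref{sec:slow} we attach valuations to a slowly growing orbit. Theorems B and C are proved in Section~\ref{sec:surfaces}, and Theorem A in Section~\ref{sec:monomial}.

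\section{Heights, Divisors and Valuations}\label{sec:background}

All varieties and points are defined over $\Qbar$.

\subsection{Heights}\label{sec:heights}
On each quasiprojective variety we fix a height $h\ge1$ as in the introduction. We use four known facts.
\begin{enumerate}
\item[(H1)] If $\pi$ is a morphism, then $h\circ\pi\ll h$. If $\pi$ is quasi-finite, then $h\circ\pi\asymp h$. This follows from \cite[Lemma 3.8]{JSXZ} and Zariski's main theorem.
\item[(H2)] One always has $\limsup h(\varphi^k(P))^{1/k}\le\delta(\varphi)$ \cite{Mat1}, \cite[Proposition 3.11]{JSXZ}.
\item[(H3)] A Zariski dense orbit of an endomorphism visits a given proper closed subset at a set of times of density zero \cite[Corollary 1.5]{BGT}.
\item[(H4)] Under an endomorphism of a curve, a point with infinite orbit has arithmetic degree equal to the degree of the map \cite{KS}.
\end{enumerate}

Let $g$ be an endomorphism and put $y_k=g^k(y)$. By (H1) we have $h(y_{k+1})\ll h(y_k)$. Hence, for any $k_0\ge 0$ and $p\ge1$, the number $\alpha_g(y)$ exists if and only if $\alpha_{g^p}(y_{k_0})$ does, and the second is the $p$-th power of the first. If $k_0$ is large and $p$ is sufficiently divisible, then the closure of the $g^p$-orbit of $y_{k_0}$ is irreducible.

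\subsection{The Picard--Manin space}
Until the end of Section~\ref{sec:surfaces}, $g$ is a dominant endomorphism of a smooth affine surface $Y$, with dynamical degree $\delta$ and topological degree $e$. We put $\mu=e/\delta$.

Fix a smooth projective surface $W_0\supset Y$ with simple normal crossing boundary, and an ample divisor $H$ on it. A {\em model} is a surface $W$ obtained from $W_0$ by finitely many point blowups. It is a {\em completion} if no point over $Y$ is blown up. In that case $B_W$ denotes the reduced boundary $W\setminus Y$. By a {\em divisor} we mean a divisor on some model, identified with its pullbacks to higher models. A divisor is {\em at infinity} if it is supported on the boundary of a completion. For an irreducible curve $C\subset Y$, we write $C_W$ for the strict transform in $W$ of its closure.

The following facts are from \cite{BFJ}; see \cite{Abb} for ground fields other than $\mathbb C$. The Picard--Manin space $\cH$ is the completion of $\bigcup_W\NS(W)_\R$ for the norm given by
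\[
\norm{a}^2=2(a\cdot H)^2/H^2-a^2 .
\]
The exceptional divisors of all point blowups of models form an orthonormal basis of $\NS(W_0)^\perp$. We write $a_W$ for the orthogonal projection of $a\in\cH$ to $\NS(W)_\R$.

A linear form on $\bigcup_W\NS(W)_\R$ which is nonnegative on effective divisors is given by intersection with a class $a\in\cH$. Such classes are called {\em nef}, and their projections $a_W$ are nef. For nonzero nef classes $a,b$, the Hodge index theorem gives
\begin{equation}\label{eq:hodge}
0\le a\cdot b\le\norm a\norm b\le 2(a\cdot H)(b\cdot H)/H^2,
\end{equation}
and $a\cdot b=0$ only if $a$ and $b$ are proportional. The map $g$ induces bounded operators $g^*$ and $g_*$ on $\cH$. They are adjoint for the intersection form, they preserve nef classes, and $g_*g^*=e$.

\begin{thm}[{\cite[\S3]{BFJ}}]\label{thm:BFJ}
Suppose that $e<\delta^2$. There is a nef class $\theta$ with $\theta\cdot H=1$, $\theta^2=0$ and $g^*\theta=\delta\theta$. For each $a\in\cH$, the sequence $\delta^{-k}(g^k)^*a$ converges to a multiple of $\theta$. This multiple is nonzero for $a=H$.
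\end{thm}

It follows that every divisor $D$ satisfies
\begin{equation}\label{eq:eigen}
\theta\cdot g_*D=\delta\,\theta\cdot D,\qquad \theta\cdot g^*D=\mu\,\theta\cdot D .
\end{equation}
Since $g$ is a morphism on $Y$, each $(g^k)^*H$ is defined on a completion. Hence $\theta\cdot E=0$ for every divisor $E$ lying over a finite subset of $Y$. For the same reason $\theta_W\to\theta$ along completions, and so $\theta_W^2\to0$.

We also need the fact that $\delta$ is an algebraic integer. This is proved in \cite{FJ2} for $\A^2$ and in \cite[Theorem A]{Abb} for all normal affine surfaces.

\subsection{Valuations}\label{sec:valuations}
A {\em valuation} is a real valuation $v$ of $\Qbar(Y)$ which is trivial on $\Qbar$. It is nontrivial unless we say otherwise, and $\Gamma_v$ denotes its value group. It is {\em at infinity} if its center on $W_0$ lies in the boundary. For a divisor $D$, we write $v(D)$ for the value of $v$ on a local equation of $D$ at the center of $v$.

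There are three kinds of valuations; see \cite[Chapters 1 and 6]{FJ1}. The {\em divisorial} ones are the positive multiples of $\ord_E$, for $E$ a prime divisor on a model. Any other valuation has residue field $\Qbar$ and is centered at a closed point of every model. We call it {\em irrational} if $\Gamma_v\cong\Z^2$, and {\em thin} in the remaining case, where $\Gamma_v$ has rational rank one. An irrational valuation at infinity is centered at a node of $B_W$ for all sufficiently high completions $W$.

Nonproportional valuations have different centers on high enough models. Consequently, {\em pairwise nonproportional valuations at infinity are linearly independent as functions on divisors at infinity}. Indeed, given finitely many of them, choose a completion on which their centers are distinct and the divisorial ones are centered on curves. The exceptional divisor over the center of a nondivisorial one is detected by that valuation alone. The boundary components then separate the divisorial ones.

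Any two effective divisors $D_1,D_2$ can be {\em separated}. On a model where the ideal $\cO(-D_1)+\cO(-D_2)$ is invertible, we have $D_i=G+G_i$ with $G,G_1,G_2$ effective and $G_1,G_2$ disjoint. Then $v(G)=\min\{v(D_1),v(D_2)\}$ for every $v$.

Finally, put $g_*u=u\circ g^*$ for a valuation $u$. Then $u$ and $g_*u$ are of the same kind, and $u$ is at infinity if $g_*u$ is. Given $v$, there are finitely many $u$ with $g_*u=v$. Let $e(u)$ be the degree of the corresponding extension of completed fields. Then
\begin{equation}\label{eq:norm}
\sum_{g_*u=v}e(u)=e,\qquad v(g_*D)=\sum_{g_*u=v}e(u)\,u(D).
\end{equation}
To see the second formula, use flattening to represent $g$ by a finite morphism onto a model from a normal surface on which $D$ is Cartier. The divisor $g_*D$ is the norm of $D$ under this morphism, so the formula is the usual one for the valuation of a norm. In residue characteristic zero there is no defect. Therefore
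\begin{equation}\label{eq:index}
e(u)=[\Gamma_u:\Gamma_v]\qquad\text{if $v$ is not divisorial.}
\end{equation}

\section{Orbits with Slow Height Growth}\label{sec:slow}

In this section, and in the next one through Proposition~\ref{prop:kappa}, we make the following assumption.
\begin{equation}\label{eq:slow}
\parbox{0.85\textwidth}{We have $\delta\le e<\delta^2$, the orbit $y_k=g^k(y)$ is Zariski dense in $Y$, and the heights $h_k=h_H(y_k)\ge1$ satisfy $\liminf h_k^{1/k}<\delta$.}
\end{equation}
Thus $1\le\mu<\delta$, the points $y_k$ are distinct, and $h_k\to\infty$ by Northcott's theorem. Call an ultrafilter $\omega$ on $\N$ {\em generic} if it contains $\{k : y_k\notin Z\}$ for every proper closed subset $Z\subset Y$.

The first lemma recovers $\theta$ from the orbit. The use of (H3) in place of the dynamical Mordell--Lang conjecture is borrowed from \cite{Xie2}.

\begin{lem}\label{lem:limit}
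There is a generic ultrafilter $\omega$ such that
\[
\lim_\omega h_D(y_k)/h_k=\theta\cdot D
\]
for every divisor $D$.
\end{lem}

\begin{proof}
For generic $\omega$, put $\gamma_\omega(D)=\lim_\omega h_D(y_k)/h_k$. The height attached to an effective divisor is bounded below outside its support. So $\gamma_\omega$ is nonnegative on effective divisors and on big divisors. It is finite because $jH\pm D$ is big for large $j$. It vanishes on a numerically trivial $D$, because $H+jD$ is then big for all $j\in\Z$. Thus $\gamma_\omega$ is a nef class with $\gamma_\omega\cdot H=1$.

The generic ultrafilters form a compact subset of the Stone--\v Cech compactification of $\N$, and $\gamma_\omega\cdot D$ is continuous on it for each $D$. The norms $\norm{\gamma_\omega}$ are bounded by \eqref{eq:hodge}, so $\gamma_\omega\cdot\theta$ is continuous too. It suffices to show that its infimum is zero. Indeed, the infimum is attained, and $\gamma_\omega\cdot\theta=0$ forces $\gamma_\omega=\theta$.

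Choose $b$ with $\liminf h_k^{1/k}<b<\delta$, and fix $m\ge1$. We claim that for every proper closed $Z$ there is a $k$ with $y_k\notin Z$ and $h_{k+m}\le b^mh_k$. The finitely many curves contracted by $g$ contain only finitely many $y_k$, and $g$ is quasi-finite outside them. By (H1) there is therefore an $\epsilon>0$ with $h_{k+1}\ge\epsilon h_k$ for all $k$. If the claim failed for some $Z$, then (H3) would give
\[
h_{mj}\ge b^{m(j-o(j))}\epsilon^{o(j)}h_0 .
\]
This implies $\liminf h_k^{1/k}\ge b$, a contradiction.

By the claim, some generic $\omega$ contains $\{k: h_{k+m}\le b^mh_k\}$. For this $\omega$ we have $\gamma_\omega\cdot(g^m)^*H\le b^m$, and \eqref{eq:hodge} gives
\[
\delta^m\,\gamma_\omega\cdot\theta=(g^m)_*\gamma_\omega\cdot\theta\le 2b^m/H^2 .
\]
As $m$ is arbitrary and $b<\delta$, the infimum is zero.
\end{proof}

The second lemma uses the integrality of the orbit.

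\begin{lem}\label{lem:atoms}
There is a finite set $\cV$ of pairwise nonproportional valuations at infinity such that
\[
\theta\cdot D=\sum_{v\in\cV}v(D)
\]
for every divisor $D$ at infinity.
\end{lem}

\begin{proof}
Let $K$ be a number field over which $Y,g,y,W_0$ and $H$ are defined. Embed $Y$ in an affine space. Choose a finite set $S$ of places of $K$, containing the archimedean ones, such that all the $y_k$ have $S$-integral coordinates. Normalize the absolute values $|\cdot|_w$ of $K$ as in \cite{BG}, and extend each of them to $\Qbar$.

Let $\omega$ be as in Lemma~\ref{lem:limit}. For $w\in S$, $\sigma\in\Gal(\Qbar/K)$ and $F\in\Qbar(Y)^*$, put
\[
v_{w,\sigma}(F)=\lim_\omega\frac{-\log|\sigma(F(y_k))|_w}{h_k}.
\]
This is finite by (H1) and Liouville's inequality. Since $h_k\to\infty$, it defines a valuation, possibly trivial, even when $w$ is archimedean. For fixed $w$ these valuations are Galois conjugate, because $v_{w,\sigma}(F)=v_{w,1}(\sigma F)$.

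Let $\lambda_{D,w,\sigma}$ be a local height of a divisor $D$ for the absolute value $|\sigma(\cdot)|_w$. Write $D$ as a difference of base point free divisors. This gives rational functions $F_{ij}$ such that $\lambda_{D,w,\sigma}=\max_i\min_j\log|\sigma(F_{ij}(\cdot))|_w+O(1)$; see \cite[\S2.2]{BG}. The same functions satisfy $v(D)=\max_i\min_j(-v(F_{ij}))$ for every $v$. Hence
\begin{equation}\label{eq:local}
\lim_\omega\lambda_{D,w,\sigma}(y_k)/h_k=v_{w,\sigma}(D).
\end{equation}
If $D$ is at infinity, the places not above $S$ contribute $O(1)$ to $h_D(y_k)$. Summing over the places above $S$ of a field of definition of $D$, we obtain
\begin{equation}\label{eq:average}
\theta\cdot D=\sum_{w\in S}\int v_{w,\sigma}(D)\,d\sigma ,
\end{equation}
where $d\sigma$ is the Haar probability measure. Only valuations at infinity contribute. It remains to show that there are finitely many of these up to proportionality, since we can then collect terms in \eqref{eq:average}.

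A divisorial valuation has finitely many conjugates up to proportionality. Any finite set of nonproportional conjugates of a nondivisorial valuation at infinity has distinct centers on some completion defined over $K$. So the following claim finishes the proof.

\begin{claim}
Let $W$ be a completion defined over $K$, and let $q\in B_W$ be a closed point which is the center of some $v_{w,\sigma}$. Then the number $\nu$ of conjugates of $q$ over $K$ is at most $30|S|$.
\end{claim}

Let $E$ be the exceptional divisor of the blowup of $q$. The numbers $v_{w,\sigma}(E)$ take finitely many values. Let $m>0$ be the largest, attained at $(w_0,\sigma_0)$. For each $w$, the set of $\sigma$ such that $v_{w,\sigma}$ has center $q$ has measure at most $1/\nu$. Therefore \eqref{eq:average} gives
\[
\theta\cdot E\le|S|m/\nu .
\]

Take $\epsilon>0$ and a rational number $b$ with
\[
\frac{\epsilon\nu}{5|S|m}<b<\frac{\epsilon\nu}{4|S|m}.
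\]
We choose $\epsilon$ so small that $b^2<\epsilon/2$. Let $W'$ be a completion defined over $K$ which dominates the blowup of $q$ and satisfies $\theta_{W'}^2<\epsilon$. The nef class $L=\theta_{W'}+\epsilon H$ has $L^2>2\epsilon$, and
\[
(L-bE)^2=L^2-2b\,\theta\cdot E-b^2>L^2-\epsilon .
\]
Consequently
\begin{equation}\label{eq:L}
\theta\cdot L<2\epsilon,\qquad (L-bE)^2>\tfrac12L^2,\qquad (L-bE)\cdot H>0 .
\end{equation}
The class $L$ is Galois invariant, since $\theta$ is a limit of multiples of $(g^k)^*H$. After a small perturbation we may thus assume that $L$ is an ample $\Q$-divisor on $W'$, defined over $K$, which still satisfies \eqref{eq:L}.

By Riemann--Roch, $h^0(j(L-bE))>\frac12h^0(jL)$ for $j$ large and divisible. Fix such a $j$ with $jL$ very ample. Choose a basis $F_0,\dots,F_r$ of $H^0(W',jL)$ over $\Qbar$ such that $\divi F_i\ge jbE$ for more than half of the indices.

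Embed $W'$ by $jL$ over $K$, so that the $F_i$ become independent linear forms with algebraic coefficients. The subspace theorem \cite[\S7.2]{BG} states that
\[
\sum_{i=0}^r\lambda_{\divi F_i,w_0,\sigma_0}(Q)\le(r+2)\,h_{jL}(Q)+O(1)
\]
for all $Q\in W'(K)$ outside finitely many hyperplanes. Take $Q=y_k$, divide by $h_k$, and apply \eqref{eq:local} and Lemma~\ref{lem:limit}. This gives
\[
\tfrac12(r+1)\,jbm\le(r+2)\,j\,\theta\cdot L\le 2(r+2)j\epsilon .
\]
Hence $bm\le6\epsilon$, and so $\nu\le30|S|$.
\end{proof}

\section{Height Growth on Affine Surfaces}\label{sec:surfaces}

We keep assumption \eqref{eq:slow} and the set $\cV$ of Lemma~\ref{lem:atoms}. For any divisor $D$, define
\[
d(D)=\theta\cdot D-\sum_{v\in\cV}v(D).
\]
This vanishes on divisors at infinity and on divisors lying over finite subsets of $Y$. So for an irreducible curve $C\subset Y$, the number $d(C):=d(C_W)$ does not depend on $W$, and
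\[
d(D)=\sum_{C\subset Y}\ord_C(D)\,d(C).
\]
We call $C$ a {\em null curve} if $d(C)=0$.

\subsection{The action on valuations}

\begin{lem}\label{lem:d}
The function $d$ and the set $\cV$ have the following properties.
\begin{enumerate}
\item We have $0\le d(C)\le\theta\cdot C_W$, and $d(C)=\theta\cdot C_W$ if $W$ is high enough.
\item There is a permutation $v\mapsto v'$ of $\cV$ such that $v'/\mu$ is the only valuation $u$ with $g_*u=v$.
\item Every divisor $D$ satisfies $d(g_*D)=\delta\,d(D)$ and $d(g^*D)=\mu\,d(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the inequality $d(C)\le\theta\cdot C_W$ is clear. Choose $j$ with $v(C_{W_0})\le v(jB_{W_0})$ for all $v\in\cV$, and separate $D_1=C_{W_0}$ from $D_2=jB_{W_0}$. Then $v(G_1)=0$ for $v\in\cV$, and $C_W\le G_1$ on high models $W$. On such models $v(C_W)=0$ for all $v\in\cV$, so $d(C)=\theta\cdot C_W\ge0$.

For (2), let $D$ be at infinity. By \eqref{eq:eigen} and \eqref{eq:norm},
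\[
\delta\sum_{v\in\cV}v(D)=\theta\cdot g_*D
=\sum_{v\in\cV}\ \sum_{g_*u=v}e(u)u(D)+\sum_{C\subset Y}d(C)\!\!\sum_{g_*u=\ord_C}\!\!e(u)u(D).
\]
In the last sum only the valuations $u$ at infinity matter. There are finitely many of them, since each is centered on a boundary curve of any completion on which $g$ becomes a morphism to $W_0$. Thus the right side is a nonnegative combination of finitely many pairwise nonproportional valuations at infinity.

By linear independence, exactly $|\cV|$ of its coefficients are positive. Each $v\in\cV$ already contributes at least one. So each $v$ has a single preimage $u$, with $e(u)=e$, and $eu=\delta v'$ for a permutation $v\mapsto v'$ of $\cV$. This proves (2).

It follows that $v(g_*D)=\delta v'(D)$ and $v'(g^*D)=\mu v(D)$ for every divisor $D$. Together with \eqref{eq:eigen}, this gives (3).
\end{proof}

\begin{lem}\label{lem:thin}
If $\cV$ contains a thin valuation, then $g$ is exceptional.
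\end{lem}

\begin{proof}
Let $r$ be the order of the permutation in Lemma~\ref{lem:d}. For nondivisorial $v\in\cV$, formula \eqref{eq:index} gives $[\Gamma_{v'}:\mu\Gamma_v]=e$. Hence
\begin{equation}\label{eq:gamma}
\mu^r\Gamma_v\subset\Gamma_v\quad\text{and}\quad[\Gamma_v:\mu^r\Gamma_v]=e^r .
\end{equation}

Suppose that $v$ is thin. Then $\mu^r=p/q$ with $p,q$ coprime positive integers. The inclusion in \eqref{eq:gamma} and B\'ezout's identity give $q\Gamma_v=\Gamma_v$, so $\mu^r\Gamma_v=p\Gamma_v$. As $\Gamma_v$ embeds in $\Q$, the index $e^r$ of $p\Gamma_v$ divides $p$. On the other hand $\delta^r=e^rq/p$ is a rational algebraic integer, so $p$ divides $e^r$. Therefore $e^r=p$ and $\delta^r=q$ are coprime integers. Since $\delta>1$, this also shows that $\delta\ne e$.

It remains to prove that $\delta$ is rational. No element of $\cV$ is irrational, since the index in \eqref{eq:gamma} would then be $\mu^{2r}<e^r$. So all elements of $\cV$ have rational rank one. Choose a $\Q$-linear map $\ell:\R\to\Q$ with $\ell(1)=1$. Then $\ell\circ v=b_vv$ for some real numbers $b_v$.

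If $E$ is the exceptional divisor of a point blowup, then $d(E)=0$, so
\[
|\ell(\theta\cdot E)|=\Bigl|\sum_{v\in\cV} b_v\,v(E)\Bigr|\le\bigl(\max_v|b_v|\bigr)\,\theta\cdot E .
\]
These numbers are therefore square summable. Hence there is a class $\theta'\in\cH$ with $\theta'\cdot D=\ell(\theta\cdot D)$ for all integral divisors $D$. Because $\delta^r\in\Q$, equation \eqref{eq:eigen} gives $(g^r)^*\theta'=\delta^r\theta'$. Also $\theta'\cdot H=1$, so $\theta'=\theta$ by Theorem~\ref{thm:BFJ}. Thus $\theta$ takes rational values on integral divisors, and $\delta=\theta\cdot g_*H$ is rational.
\end{proof}

\subsection{Null curves and the log canonical class}

\begin{lem}\label{lem:null}
There are only finitely many null curves.
\end{lem}

\begin{proof}
Suppose that there are infinitely many. To each of them attach the numerical class of $C_{W_0}$ and the numbers $v(C_{W_0})$ for $v\in\cV$. These data lie in a finite dimensional $\Q$-vector space, so they satisfy a linear relation. We obtain nonzero effective divisors $D_1,D_2$ on $W_0$, made of null curves and without common components, such that $D_1\equiv D_2$ and $v(D_1)=v(D_2)$ for all $v\in\cV$.

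Separate them. The resulting divisors $G_1,G_2$ are nonzero, effective, disjoint and numerically equivalent, so they are nef. They satisfy $v(G_i)=0$ for $v\in\cV$ and $d(G_i)=0$, so $\theta\cdot G_1=0$. Hence $\theta$ is proportional to $G_1$. In particular $\theta\in\NS(W)_\R$ for some model $W$.

By Lemma~\ref{lem:d}(1) and the projection formula, $\theta\cdot C_W=0$ for every null curve $C$. In $\NS(W)_\R$, the quotient $\theta^\perp/\R\theta$ is negative definite. A family of nonzero vectors in this space with pairwise nonnegative products is finite. So all but finitely many of the curves $C_W$ are numerically proportional to $\theta$. These curves are pairwise disjoint because $\theta^2=0$.

Infinitely many disjoint curves on a smooth projective surface lie in the fibers of a morphism $\pi:W\to\cC$ onto a smooth curve, with connected fibers \cite[Theorem 1.1]{BPS}. The class $\Phi$ of a fiber is orthogonal to $\theta$, hence proportional to it. So $g^*\Phi=\delta\Phi$, and $g^*\Phi\cdot\Phi=0$. This means that $\pi\circ g$ is constant on general fibers of $\pi$. Thus $\pi\circ g=\bar g\circ\pi$ for an endomorphism $\bar g$ of $\cC$, of degree $\delta$.

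The map $\pi$ is defined on $Y$ outside a finite set. For large $k$, the points $\pi(y_k)$ therefore form an infinite orbit of $\bar g$. By (H1) and (H4) we get $\liminf h_k^{1/k}\ge\delta$, contrary to \eqref{eq:slow}.
\end{proof}

For a completion $W$, put
\[
\kappa(W)=\theta\cdot(K_W+B_W),\qquad\kappa=\sup_W\kappa(W)\in\R\cup\{+\infty\}.
\]
Blow up a point $q\in B_W$, with exceptional divisor $E$. The class $K_W+B_W$ is unchanged if $q$ is a node of $B_W$, and it increases by $E$ otherwise. So $\kappa(W)$ is nondecreasing in $W$.

Moreover $\theta\cdot E=\sum_{v\in\cV}v(E)$ vanishes unless $q$ is the center of an element of $\cV$. On high completions, divisorial valuations are centered on curves and irrational ones at nodes. Hence
\begin{equation}\label{eq:finite}
\kappa<+\infty\quad\text{if $\cV$ contains no thin valuation.}
\end{equation}

\begin{lem}\label{lem:nonneg}
We have $\kappa\ge0$.
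\end{lem}

\begin{proof}
Suppose that $\kappa<0$. Then $-K_W\cdot\theta\ge|\kappa|$ for every completion $W$, while $K_W\cdot H$ does not depend on $W$. Given a small $\eta>0$, choose $W$ with $\theta_W^2\le\eta$. Choose an ample $\Q$-divisor $L$ on $W$ such that $L-\theta_W-\eta H$ is ample and so small that
\[
L^2\le5\eta,\qquad-K_W\cdot L\ge|\kappa|/2 .
\]

We use the theorem of Miyaoka and Mori \cite[Theorem 5]{MM}. Through a general point of a curve $C'\subset W$ with $K_W\cdot C'<0$, there passes a rational curve of $L$-degree at most $4(L\cdot C')/(-K_W\cdot C')$. Apply this to the general members $C'$ of a very ample multiple of $L$. We find infinitely many irreducible curves of $L$-degree at most $40\eta/|\kappa|$.

Since $L$ is ample, infinitely many of them share one numerical class $a_\eta$. This class is integral and nef, and
\[
1\le a_\eta\cdot H\le40/|\kappa|,\qquad a_\eta\cdot\theta\le40\eta/|\kappa| .
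\]
Put $\tilde a_\eta=a_\eta/(a_\eta\cdot H)$. Then $\tilde a_\eta-\theta$ is orthogonal to $H$, so
\[
\norm{\tilde a_\eta-\theta}^2=-(\tilde a_\eta-\theta)^2\le2\,\tilde a_\eta\cdot\theta\longrightarrow0\qquad(\eta\to0).
\]
As $\theta^2=0$, the integers $a_\eta\cdot a_{\eta'}$ tend to zero as $\eta,\eta'\to0$. So they vanish when $\eta$ and $\eta'$ are both small. Fixing a small $\eta$ and letting $\eta'\to0$ gives $a_\eta\cdot\theta=0$. By Lemma~\ref{lem:d}(1), the infinitely many curves of class $a_\eta$ that meet $Y$ are null. This contradicts Lemma~\ref{lem:null}.
\end{proof}

\begin{prop}\label{prop:kappa}
Under assumption \eqref{eq:slow} we have $\kappa=+\infty$.
\end{prop}

\begin{proof}
Suppose not, so that $0\le\kappa<+\infty$. Let $\Sigma$ be the union of the null curves, and put $Y^\circ=Y\setminus\Sigma$. By Lemma~\ref{lem:null} this is a smooth affine surface. We first show that $g$ restricts to a finite \'etale endomorphism of $Y^\circ$.

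By Lemma~\ref{lem:d}, every component of $g^{-1}(\Sigma)$ is a null curve. Hence $g(Y^\circ)\subset Y^\circ$.

Given a completion $W$, choose a completion $W'$ such that $g:W'\to W$ is a morphism. The logarithmic ramification formula \cite[Chapter 11]{Iit} reads
\[
K_{W'}+B_{W'}=g^*(K_W+B_W)+R .
\]
Here $R$ is effective and restricts on $Y$ to the ramification divisor of $g$. In particular $d(R)$ does not depend on $W$ or $W'$. By \eqref{eq:eigen},
\[
\kappa\ge\kappa(W')=\mu\,\kappa(W)+\theta\cdot R\ge\mu\,\kappa(W)+d(R).
\]
Taking the supremum over $W$ gives $d(R)\le(1-\mu)\kappa\le0$. So every ramification curve is null, and $g$ is \'etale on $Y^\circ$.

By Zariski's main theorem, $g|_{Y^\circ}$ is an open immersion $Y^\circ\subset\widetilde Y$ into a normal surface, followed by a finite morphism $\widetilde Y\to Y^\circ$. Suppose that $\widetilde Y\ne Y^\circ$. Since $Y^\circ$ is affine, the complement contains a curve, and this curve maps onto a curve $C$ of $Y^\circ$. Let $E$ be a prime divisor on a model that defines the same valuation as the former curve. Then $E$ is not the strict transform of a curve of $Y^\circ$, so $d(E)=0$. Hence $d(g_*E)=0$. But $g_*E$ is effective and contains $C$, so $C$ is null. This is absurd, and therefore $g|_{Y^\circ}$ is finite \'etale, of degree $e\ge2$.

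The orbit of $y$ eventually lies in $Y^\circ$. Suppose first that $Y^\circ$ has nonnegative log Kodaira dimension. By \cite[Theorem 1.10]{JSXZ}, Conjecture~\ref{conj:KS}(4) holds for finite surjective endomorphisms of degree at least two of such smooth affine surfaces. This contradicts \eqref{eq:slow}.

Otherwise $Y^\circ$ contains an open subset isomorphic to the product of a curve and $\A^1$ \cite{Miy}. The Euler characteristic of $Y^\circ$ equals $e$ times itself, so it is zero. Since $Y^\circ$ is affine, its Betti numbers satisfy $b_3=b_4=0$, and hence $b_1>0$. So the quasi-Albanese map of $Y^\circ$ is nonconstant. It contracts affine lines, so its image is a curve.

Let $\pi:Y^\circ\to\cC$ be its Stein factorization. The general fibers of $\pi$ are smooth irreducible affine curves containing an affine line, so they are affine lines. By the universal property of the quasi-Albanese map, $\pi\circ g=\bar g\circ\pi$ for an endomorphism $\bar g$ of the smooth projective model of $\cC$. The maps induced by $g$ between general fibers are \'etale maps $\A^1\to\A^1$, hence isomorphisms. So $\deg\bar g=e\ge\delta$. By (H1) and (H4), this again contradicts \eqref{eq:slow}.
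\end{proof}

\subsection{Proofs of Theorems B and C}
We now drop assumption \eqref{eq:slow}.

\begin{proof}[Proof of Theorem B]
If $e<\delta$ or $e=\delta^2$, then $\alpha_g(y)=\delta$ by \cite[Theorem 1.14]{Xie2}. So let $\delta\le e<\delta^2$, and suppose that the conclusion fails for a dense orbit. By (H2), assumption \eqref{eq:slow} holds. Proposition~\ref{prop:kappa} gives $\kappa=+\infty$, so $\cV$ contains a thin valuation by \eqref{eq:finite}. Then $g$ is exceptional by Lemma~\ref{lem:thin}.
\end{proof}

\begin{proof}[Proof of Theorem C]
As above, a failure of the conclusion of Theorem B leads to \eqref{eq:slow}, and so to $\kappa=+\infty$. Take $K$ and $S$ as in Lemma~\ref{lem:atoms}. Let $W$ be a completion defined over $K$, let $L$ be ample on $W$, and let $\epsilon>0$. Vojta's conjecture \cite[Conjecture 3.4.3]{Voj} asserts that
\[
\sum_{w\in S}\lambda_{B_W,w}(Q)+h_{K_W}(Q)\le\epsilon\,h_L(Q)+O(1)
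\]
for all $Q\in W(K)$ outside a proper closed subset. For $Q=y_k$, the sum over $S$ is $h_{B_W}(y_k)+O(1)$. Lemma~\ref{lem:limit} then gives $\kappa(W)\le\epsilon\,\theta\cdot L$. Hence $\kappa\le0$, a contradiction.

The proof of Theorem A below uses the hypothesis that $g$ is not exceptional only through Theorem B. So Theorem A extends as well.
\end{proof}

\section{Height Growth Under Monomial Maps over a Base}\label{sec:monomial}

Let $g$ now be a dominant endomorphism of any quasiprojective variety $Y$. Let $\varphi=(g,\psi)$ be a monomial map of $Y\times X$ over $g$, with matrix $A$. Denote by $M$ and $N$ the lattices of characters and of one-parameter subgroups of $\T$. Put $c(y)=\psi(y,1)$. Since $\varphi$ is dominant, $c(y)\in\T$ for general $y$.

Fix a point $P=(y,t)$ and write $\varphi^k(P)=(y_k,t_k)$. In the next two lemmas we assume that all the $t_k$ lie in $\T$. Then $c_k:=c(y_k)$ lies in $\T$, and
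\begin{equation}\label{eq:rec}
t_{k+1}=c_k\,\varphi_A(t_k),\qquad h(c_k)\ll h(y_k).
\end{equation}

Choose a number field $K$ and a finite set of places $S$, containing the archimedean ones, with the following properties. The map $\varphi$ extends equivariantly over $\cO_S$ to the product of a model of $Y$ with the toric scheme of the fan of $X$. The point $P$ is an $\cO_S$-point of this product, and $t_0\in\T(\cO_S)$. Each prime $\p\notin S$ gives a homomorphism $\val_\p:\T(K)\to N$.

The first lemma says that such a prime, once it appears in a coefficient, cannot be cancelled later.

\begin{lem}\label{lem:cancel}
There is an $\epsilon>0$ such that for all $\p\notin S$ and all $k,m\ge0$,
\[
\norm{\val_\p(t_{k+1+m})}\ge\epsilon\,\norm{A^m\val_\p(c_k)} .
\]
\end{lem}

\begin{proof}
For a cone $\tau$ of the fan, let $\cU_\tau$ be the corresponding affine chart over $\cO_\p$. A point $t'\in\T(K)$ extends to an $\cO_\p$-point of $\cU_\tau$ exactly when $\val_\p(t')\in\tau$. Let $\tau_k$ be the smallest cone containing $\val_\p(t_k)$. The reduction of $t_k$ lies in the closed torus orbit of the special fiber of $\cU_{\tau_k}$.

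The inverse image of $\cU_{\tau_{k+1}}$ under $\psi(y_k,\cdot)$ is open and torus invariant, and it contains this reduction. So it contains the special fiber of $\cU_{\tau_k}$, and therefore all $\cO_\p$-points of $\cU_{\tau_k}$. This means that $\val_\p(c_k)+Au\in\tau_{k+1}$ for every $u\in\tau_k\cap N$. Hence
\[
\val_\p(c_k)\in\tau_{k+1}\quad\text{and}\quad A\tau_k\subset\tau_{k+1}.
\]

By \eqref{eq:rec} and induction on $m$, the vector $\val_\p(t_{k+1+m})$ is the sum of $A^m\val_\p(c_k)$ and another vector, both lying in $\tau_{k+1+m}$. The lemma follows, because the fan consists of finitely many strictly convex cones.
\end{proof}

Let $\pi_i:\T\to\T_i$ be the quotient torus with character lattice
\[
M_i=M\cap\ker f_i(\transp{A})^n .
\]
The map $\varphi_A$ induces a monomial map of $\T_i$, whose matrix $A_i$ is annihilated by a power of $f_i$. The product of the $\pi_i$ is an isogeny, so $h(t_k)\asymp\sum_ih(\pi_i(t_k))$. If $\alpha_g(y)$ exists, then iterating \eqref{eq:rec} gives
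\begin{equation}\label{eq:upper}
\limsup h(\pi_i(t_k))^{1/k}\le\max\{\alpha_g(y),\rho(f_i)\}.
\end{equation}

We also use a fact from linear algebra. Let $B$ be a rational matrix annihilated by a power of $f_i$, and let $u$ be a nonzero rational vector. The minimal polynomial of $u$ is a positive power of $f_i$. So $u$ has a nonzero component in the generalized eigenspace of every root of $f_i$, and hence
\begin{equation}\label{eq:lower}
\norm{B^ku}\gg\rho(f_i)^k .
\end{equation}

The second lemma is a dichotomy for each factor $f_i$. The step that turns $S$-units into a linear recurrence follows Bell, Chen and Hossain \cite{BCH}.

\begin{lem}\label{lem:dichotomy}
Suppose that the orbit of $y$ is Zariski dense in $Y$, that $\alpha=\alpha_g(y)$ exists, and that $\rho(f_i)>\alpha$. Then one of the following holds.
\begin{enumerate}
\item $\liminf h(\varphi^k(P))^{1/k}\ge\rho(f_i)$.
\item $\limsup h(\pi_i(t_k))^{1/k}\le\alpha$, and the orbit of $P$ is not Zariski dense.
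\end{enumerate}
\end{lem}

\begin{proof}
If $\val_\p(\pi_i(c_k))\ne0$ for some $k$ and some $\p\notin S$, then (1) follows from Lemma~\ref{lem:cancel} and \eqref{eq:lower}.

Otherwise all the points $\pi_i(c_k)$ and $\pi_i(t_k)$ lie in $\T_i(\cO_S)$. Let $\xi_k$ and $z_k$ be their classes in the finite dimensional space $\T_i(\cO_S)\otimes\Q$. On $\T_i(\cO_S)$, the height is comparable to $1$ plus any fixed norm of the class. By \eqref{eq:rec},
\[
z_{k+1}=A_iz_k+\xi_k,\qquad\limsup\norm{\xi_k}^{1/k}\le\alpha .
\]

For $\chi\in M_i$, put $F=\chi\circ c$ and $r=\dim Y$. Consider the rational map
\[
(F,F\circ g,\dots,F\circ g^r):Y\dashrightarrow\G_\m^{r+1}.
\]
The closure of its image is a proper irreducible subvariety. The images of the $y_k$ are dense in it and have $S$-unit coordinates. By Laurent's theorem \cite{Lau}, such a subvariety is a translate of a subtorus. So some nontrivial monomial in $F(y_k),\dots,F(y_{k+r})$ is independent of $k$.

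Letting $\chi$ run over a basis of $M_i$, we see that $(\xi_k)$ satisfies a linear recurrence with rational coefficients. Let $Q=\sum_j q_jx^j\in\Z[x]$ be its minimal polynomial, scaled to have integer coefficients. The roots of $Q$ have modulus at most $\alpha$, so $Q$ is prime to $f_i$.

The sequence $z'_k=\sum_jq_jz_{k+j}$ satisfies $z'_{k+1}=A_iz'_k$. By (H1) we have $\norm{z'_k}\ll h(\varphi^k(P))$. If $z'_0\ne0$, then \eqref{eq:lower} gives (1).

If $z'_0=0$, then $(z_k)$ satisfies the recurrence given by $Q$, which proves the inequality in (2). Take $0\ne\chi\in M_i$ and view it as a rational function on $Y\times X$. The values of $\prod_j(\chi\circ\varphi^j)^{q_j}$ on the orbit of $P$ are roots of unity in $K$, so they are finite in number. On $\{y'\}\times\T$, for general $y'$, this function is a constant times the nontrivial character $Q(\transp A)\chi$. It is therefore nonconstant, and the orbit of $P$ is not dense.
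\end{proof}

We can now treat all points, including those on the toric boundary. The reduction to periodic torus orbits is adapted from \cite{Lin}.

\begin{prop}\label{prop:relative}
Let $\varphi$ be a monomial map over a dominant endomorphism $g$ of a quasiprojective variety. Let $P=(y,t)$ be a point such that $\alpha_g(y)$ exists. Then $\alpha_\varphi(P)$ exists and equals $\max\{\alpha_g(y),\beta\}$ for some $\beta\in\{1,\rho(f_1),\dots,\rho(f_s)\}$. If the orbit of $P$ is Zariski dense, then $\alpha_\varphi(P)=\max\{\alpha_g(y),\rho(A)\}$.
\end{prop}

\begin{proof}
Suppose first that all the $t_k$ lie in $\T$ and that the orbit of $y$ is dense. Let $\beta$ be the largest $\rho(f_i)>\alpha_g(y)$ for which case (1) of Lemma~\ref{lem:dichotomy} holds, and let $\beta=1$ if there is none. Then
\[
\liminf h(\varphi^k(P))^{1/k}\ge\max\{\alpha_g(y),\beta\}.
\]
The matching upper bound follows from \eqref{eq:upper} for the factors with $\rho(f_i)\le\max\{\alpha_g(y),\beta\}$, and from case (2) for the other factors. If the orbit of $P$ is dense, then case (2) never occurs, so the limit is $\max\{\alpha_g(y),\rho(A)\}$.

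We turn to an arbitrary point. For general $y'$ we have $\psi(y',\cdot)=c(y')\varphi_A$, so $\varphi_A$ is a morphism of $X$. It maps each torus orbit $O$ onto a torus orbit of no larger dimension. By continuity, $\psi$ maps $Y\times\overline O$ into the closure of $\varphi_A(O)$.

Let $O_k$ be the torus orbit containing $t_k$. It follows that $\dim O_k$ is nonincreasing, and that $O_{k+1}=\varphi_A(O_k)$ once the dimension has stabilized. So the sequence $(O_k)$ is eventually periodic. It also follows that a dense orbit has all $t_k\in\T$, so dense orbits are covered by the first paragraph.

Choose $k_0$ and $p$ such that $O_{k_0+pj}=O$ for all $j\ge0$, and such that the closure $Y'$ of $\{y_{k_0+pj}\}_{j\ge0}$ is irreducible. Then $\varphi^p$ restricts to a monomial map of $Y'\times\overline O$ over $g^p|_{Y'}$. Its matrix is induced by $A^p$ on a quotient of $N$. The roots of an irreducible factor of its characteristic polynomial form a Galois orbit, so they are the $p$-th powers of the roots of one $f_i$. Apply the first paragraph to this map and the point $\varphi^{k_0}(P)$. Taking $p$-th roots, as in Section~\ref{sec:heights}, completes the proof.
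\end{proof}

\begin{proof}[Proof of Theorem A]
We consider the dimension of the closure of the orbit of $y$. If it is zero, then $\alpha_g(y)=1$. If it is one, then $\alpha_g(y)$ exists and is a root of a positive integer, by (H4) and Section~\ref{sec:heights}. If it is two, then $\alpha_g(y)=\delta(g)$ by Theorem B, and this is an algebraic integer by \cite{Abb}. In all cases $\alpha_g(y)=\delta(g)$ when the orbit of $y$ is dense in $Y$.

Each $\rho(f_i)$ is an algebraic integer. So Proposition~\ref{prop:relative} gives all the assertions except the formula $\delta(\varphi)=\max\{\delta(g),\rho(A)\}$. On a general fiber of $Y\times X\to Y$, the map $\varphi^k$ is a translate of $\varphi_A^k$, and $\delta(\varphi_A)=\rho(A)$ by \cite{HP}. The formula therefore follows from the product formula for dynamical degrees \cite{DN}.
\end{proof}

\begin{thebibliography}{BDHS}

\bibitem[Abb]{Abb} M. Abboud, \emph{On the dynamics of endomorphisms of affine surfaces}, arXiv:2311.18381.

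\bibitem[BCH]{BCH} J. P. Bell, S. Chen and E. Hossain, \emph{Rational dynamical systems, $S$-units, and $D$-finite power series}, Algebra Number Theory \textbf{15} (2021).

\bibitem[BGT]{BGT} J. P. Bell, D. Ghioca and T. J. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. \textbf{53} (2015).

\bibitem[BDHS]{BDHS} I. Ben Yaacov, P. Destic, E. Hrushovski and M. Szachniewicz, \emph{Globally valued fields: foundations}, preprint, 2024.

\bibitem[BPS]{BPS} F. Bogomolov, A. Pirutka and A. Silberstein, \emph{Families of disjoint divisors on varieties}, Eur. J. Math. \textbf{2} (2016).

\bibitem[BG]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. \textbf{141} (2008).

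\bibitem[CZ]{CZ} P. Corvaja and U. Zannier, \emph{On integral points on surfaces}, Ann. of Math. \textbf{160} (2004).

\bibitem[DN]{DN} T.-C. Dinh and V.-A. Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011).

\bibitem[FJ1]{FJ1} C. Favre and M. Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[FJ2]{FJ2} C. Favre and M. Jonsson, \emph{Eigenvaluations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007).

\bibitem[HP]{HP} B. Hasselblatt and J. Propp, \emph{Degree-growth of monomial maps}, Ergodic Theory Dynam. Systems \textbf{27} (2007).

\bibitem[Iit]{Iit} S. Iitaka, \emph{Algebraic geometry}, Graduate Texts in Math. 76, Springer, 1982.

\bibitem[JSXZ]{JSXZ} J. Jia, T. Shibata, J. Xie and D.-Q. Zhang, \emph{Endomorphisms of quasi-projective varieties: towards Zariski dense orbit and Kawaguchi--Silverman conjectures}, arXiv:2104.05339.

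\bibitem[JW]{JW} M. Jonsson and E. Wulcan, \emph{Canonical heights for plane polynomial maps of small topological degree}, Math. Res. Lett. \textbf{19} (2012).

\bibitem[KS]{KS} S. Kawaguchi and J. H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. \textbf{713} (2016).

\bibitem[Lau]{Lau} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984).

\bibitem[LS]{LS} J. Lesieutre and M. Satriano, \emph{A rational map with infinitely many points of distinct arithmetic degrees}, Ergodic Theory Dynam. Systems \textbf{40} (2020).

\bibitem[Lin]{Lin} J.-L. Lin, \emph{On the arithmetic dynamics of monomial maps}, arXiv:1704.02661.

\bibitem[Mat1]{Mat1} Y. Matsuzawa, \emph{On upper bounds of arithmetic degrees}, Amer. J. Math. \textbf{142} (2020).

\bibitem[Mat2]{Mat2} Y. Matsuzawa, \emph{Kawaguchi--Silverman conjecture for endomorphisms on several classes of varieties}, arXiv:1902.06072.

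\bibitem[Mat3]{Mat3} Y. Matsuzawa, \emph{Recent advances on Kawaguchi--Silverman conjecture}, arXiv:2311.15489.

\bibitem[MS]{MS} Y. Matsuzawa and K. Sano, \emph{Arithmetic and dynamical degrees of self-morphisms of semi-abelian varieties}, Ergodic Theory Dynam. Systems \textbf{40} (2020).

\bibitem[MSS]{MSS} Y. Matsuzawa, K. Sano and T. Shibata, \emph{Arithmetic degrees and dynamical degrees of endomorphisms on surfaces}, Algebra Number Theory \textbf{12} (2018).

\bibitem[MW]{MW} Y. Matsuzawa and L. Wang, \emph{Arithmetic degrees and Zariski dense orbits of cohomologically hyperbolic maps}, arXiv:2212.05804.

\bibitem[MR]{MR} D. McKinnon and M. Roth, \emph{Seshadri constants, Diophantine approximation, and Roth's theorem for arbitrary varieties}, Invent. Math. \textbf{200} (2015).

\bibitem[MZ]{MZ} S. Meng and D.-Q. Zhang, \emph{Kawaguchi--Silverman conjecture for certain surjective endomorphisms}, Doc. Math. \textbf{27} (2022).

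\bibitem[Miy]{Miy} M. Miyanishi, \emph{Open algebraic surfaces}, CRM Monograph Series 12, Amer. Math. Soc., 2001.

\bibitem[MM]{MM} Y. Miyaoka and S. Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986).

\bibitem[Sil]{Sil} J. H. Silverman, \emph{Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space}, Ergodic Theory Dynam. Systems \textbf{34} (2014).

\bibitem[Voj]{Voj} P. Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math. 1239, Springer, 1987.

\bibitem[Xie1]{Xie1} J. Xie, \emph{The existence of Zariski dense orbits for polynomial endomorphisms of the affine plane}, arXiv:1510.07684.

\bibitem[Xie2]{Xie2} J. Xie, \emph{Algebraic dynamics and recursive inequalities}, arXiv:2402.12678.

\end{thebibliography}

\end{document}
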